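\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{condB}{Condition B}
\newtheorem*{condC}{Condition C}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Complete Semiclassical Spectral Asymptotics for Almost Periodic
Perturbations by Averaging in One Direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ivrii's theorem on the complete asymptotics of the
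spectral function $e_{h,\varepsilon}(x,x,\tau)$ of the operator
\[
A=A^0(hD)+\varepsilon B(x,hD)
\]
with periodic or almost periodic $B$. Near each momentum we average along a
single direction, and this replaces the analysis of resonant zones.

Two of the four original conditions on the frequencies of $B$ turn out to be
unnecessary. In particular, every finite set of frequencies is allowed.
\end{abstract}

\section{Introduction}

\subsection{Preliminary remarks}

The subject of this note is the main theorem of V.~Ivrii's paper \cite{Iv}. It is
the semiclassical counterpart of the high energy expansions obtained by
L.~Parnovski and R.~Shterenberg for the integrated density of states \cite{PS12}
and the spectral function \cite{PS16} of almost periodic Schr\"odinger operators.
See also \cite{MPS} for pseudo-differential operators, and \cite{GPS} for
dimension one, where almost periodicity can be dropped. The multidimensional
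proofs combine a gauge transformation (cf.\ \cite{So}) with a decomposition of the
momentum space into resonant zones of all multiplicities. Ivrii observed that
nothing needs to be computed in these zones: if the momentum stays nearly constant
up to time $h^{-M}$, then waves do not come back, and the expansion follows.

I keep this reduction and confine the momentum differently. Such confinement is a
quantum form of Nekhoroshev's theorem \cite{Ne}. For convex Hamiltonians P.~Lochak
\cite{Lo} proved the classical theorem without resonant zones: he approximates the
velocity by a periodic one, averages along this one flow, and then uses convexity
and conservation of energy. This is the main idea I borrow. For an almost periodic
perturbation there may be no periodic velocities (an obstacle of this kind is
discussed in \cite{Bo}). However, it suffices to have a velocity $v$ whose product
with each relevant frequency is either zero or not too small. It is found by a
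maximality argument, which is all that remains of the resonant blocks of
\cite{Ne,Po}. Averaging along $v$ produces one almost conserved observable, and
this lets us replace $A$ by a perturbed transport operator.\footnote{For quantum
Nekhoroshev theory see \cite{BL}. A momentum localization theorem on the torus
also appears in \cite[Appendix~D]{GE}. I have not compared its proof with the
present one, and claim no priority for momentum localization in the periodic
case.}

Let $d\ge1$, $m>0$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and let $S^k$ be the
class of symbols with $|\partial^\alpha_{x,\xi}a|\le C_\alpha\langle\xi\rangle^k$
for all $\alpha$. We use the Weyl quantization and consider in $L^2(\R^d)$
\begin{equation}\label{A}
A=A^0(hD)+\varepsilon B(x,hD),
\end{equation}
where
\begin{equation}\label{ell}
A^0,B\in S^m\ \text{are real},\qquad A^0(\xi)\ge c|\xi|^m-C,\quad c>0.
\end{equation}
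For small $\varepsilon$ this operator is self-adjoint on the domain of $A^0(hD)$
and uniformly bounded from below. We denote by $e_{h,\varepsilon}(x,y,\tau)$ the
kernel of $\mathbf 1_{(-\infty,\tau]}(A)$.

We take for granted only the standard semiclassical calculus
\cite[Chapters 7, 8]{DS}: the composition formula in the classes $S^k$, the
$L^2$-boundedness of operators with symbols in $S^0$, and the following functional
calculus of Helffer and Robert \cite{HR}. Let $a\in S^p$, $p\ge0$, be real with
$|a+i|\ge c\langle\xi\rangle^p$, and let $f\in C_0^\infty(\R)$. Then for small $h$
and all $N,k$ the Weyl symbol of $f(a(x,hD))$ equals
\begin{equation}\label{fc}
\sum_{n<N}h^n\sum_{j\le 2n}p_{nj}\,f^{(j)}(a)+O(h^N)\quad\text{in } S^{-kp},
\end{equation}
where $p_{00}=1$ and $p_{nj}$ are universal polynomials in the derivatives of $a$.
Each seminorm of the remainder is controlled by $c$, finitely many seminorms of
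$a$, and (for $f$ supported in a fixed interval) finitely many derivatives of $f$.

Taking $a=A(x,\xi)=A^0(\xi)+\varepsilon B(x,\xi)$ and integrating in $\xi$, we get
the weak asymptotics of the kernel: for each $N$ there is $k\ge1$ such that
\begin{equation}\label{weak}
h^df(A)(x,x)=\sum_{n<N}h^n\int f(\tau)\,\partial_\tau\kappa_n(x,\tau;\varepsilon)\,d\tau
+O\bigl(h^N\|f\|_{C^k}\bigr)
\end{equation}
uniformly in $x$ and small $\varepsilon$. Here
\begin{equation}\label{kappa}
\kappa_n(x,\tau;\varepsilon)=(2\pi)^{-d}\sum_{j\le2n}(-\partial_\tau)^j
\int_{A(x,\xi)\le\tau}p_{nj}(x,\xi)\,d\xi
\end{equation}
are the usual Weyl coefficients, for the moment distributions in $\tau$. The
problem is to pass from a smooth $f$ to a step function.

\subsection{Main Theorem}

Fix an energy $\lambda$ and put $\Sigma_\lambda=\{\xi\colon A^0(\xi)=\lambda\}$.
We assume \emph{microhyperbolicity} and \emph{strong convexity}: for
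$\xi\in\Sigma_\lambda$
\begin{gather}
\nabla A^0(\xi)\ne0,\label{mh}\\
\pm\,\nabla^2A^0(\xi)\eta\cdot\eta>0\qquad\text{if }\ 0\ne\eta\perp\nabla A^0(\xi).
\label{cv}
\end{gather}
Each component of $\Sigma_\lambda$ may have its own sign. By \eqref{mh}, for
$\tau$ near $\lambda$ and small $\varepsilon$ the coefficients $\kappa_n$ are
smooth functions, with all derivatives bounded.

Almost periodicity enters through two conditions. We keep the names they have in
\cite{Iv,PS16}.

\begin{condB}
For every $L$ and all large $\omega$ there exist a finite set
$\Theta'=-\Theta'\subset\R^d$ and a symbol
$B'=\sum_{\theta\in\Theta'}b'_\theta(\xi)e^{i\theta\cdot x}$ such that
\[
|\partial_x^\alpha\partial_\xi^\beta(B-B')|\le\omega^{-L}\langle\xi\rangle^m
\qquad\text{for }|\alpha|,|\beta|\le L.
\]
\end{condB}

Let $\Theta'_K=\Theta'+\dots+\Theta'$ ($K$ terms). Subspaces spanned by elements
of $\Theta'_K$ are called \emph{quasi-lattice} subspaces. The angle between
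subspaces $\fV$ and $\fU$ is that between the orthogonal complements of
$\fV\cap\fU$ in them.

\begin{condC}
For all $L,K$ and $\omega\ge\omega_0(L,K)$ the set $\Theta'$ in Condition~B can be
chosen with two further properties. Nonzero elements of $\Theta'_K$ have length at
least $\omega^{-1}$; and if neither of two quasi-lattice subspaces contains the
other, then the sine of the angle between them is at least $\omega^{-1}$.
\end{condC}

\begin{theorem}\label{main}
Let \eqref{ell}, \eqref{mh}, \eqref{cv} and Conditions B, C hold. Then there is
$\epsilon_0>0$ such that for all $\vartheta>0$ and $M\in\mathbb N$, as $h\to+0$,
\begin{equation}\label{asym}
e_{h,\varepsilon}(x,x,\tau)=\sum_{n<M}\kappa_n(x,\tau;\varepsilon)h^{n-d}+O(h^{M-d})
\end{equation}
uniformly in $x\in\R^d$, $|\tau-\lambda|<\epsilon_0$ and
$0\le\varepsilon\le h^\vartheta$.
\end{theorem}

By Condition~B the coefficients $\kappa_n$ are almost periodic in $x$. Let
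$\bar\kappa_n$ be their mean values. Averaging \eqref{asym} in $x$ gives

\begin{corollary}
Under the same assumptions the integrated density of states satisfies
$\mathsf N_{h,\varepsilon}(\tau)\sim\sum_{n\ge0}\bar\kappa_n(\tau;\varepsilon)h^{n-d}$.
\end{corollary}

\begin{remark}
These statements contain Theorem~1.4 and Corollary~1.5 of \cite{Iv}. There it is
assumed in addition that the frequency set is discrete, that $d$ frequencies which
are dependent over $\R$ are dependent over $\mathbb Z$ (Condition~A), and that the
lattices generated in proper quasi-lattice subspaces are not too dense
(Condition~D).
\end{remark}

\subsection{Plan of the paper}

Section~\ref{s2} contains the whole proof. In Subsection~\ref{s21} we state the
estimate saying that waves do not return. In Subsection~\ref{s22} we choose the
direction of averaging, and in Subsection~\ref{s23} we construct a model operator
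and its almost conserved observable. In Subsection~\ref{s24} we show that $A$
propagates like the model, and that the model carries waves away. We conclude in
Subsection~\ref{s25}. Section~\ref{s3} deals with finite frequency sets and with
the scope of the method.

\section{Proof of the Main Theorem}\label{s2}

\subsection{Preliminary analysis}\label{s21}

There are $\epsilon_0,c_0,C_0>0$ such that, whenever
$|A^0(\xi_0)-\lambda|\le5\epsilon_0$, we have $|\nabla A^0(\xi_0)|\ge c_0$ and,
with one of the two signs,
\begin{equation}\label{pos}
C_0\bigl(\nabla A^0(\xi_0)\cdot\eta\bigr)^2\pm\tfrac12\nabla^2A^0(\xi_0)\eta\cdot\eta
\ge c_0|\eta|^2\qquad\forall\eta.
\end{equation}
Indeed, on the compact set $\Sigma_\lambda$ we split $\eta$ into its tangential
and normal parts, use \eqref{cv}, and absorb the cross term by Cauchy's
inequality. The estimate persists nearby.

Fix a real $g\in C_0^\infty((\lambda-3\epsilon_0,\lambda+3\epsilon_0))$ equal to
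$1$ on $[\lambda-2\epsilon_0,\lambda+2\epsilon_0]$, and put
$u_x(y)=h^{d/2}g(A)(y,x)$. By \eqref{fc} and integration by parts in $\xi$,
\begin{equation}\label{ux}
|u_x(y)|\le C_kh^{-d/2}\langle(x-y)/h\rangle^{-k}\qquad\forall k,
\end{equation}
so $\|u_x\|\le C$. The theorem will follow easily from the next statement.

\begin{proposition}\label{return}
Let $0<\delta\le\min(\vartheta,1)$. Then for every $M$
\[
(e^{itA/h}u_x,u_x)=O(h^\infty)\qquad\text{for }\ h^{1-\delta}\le|t|\le h^{-M}.
\]
\end{proposition}

To prove it we set
\begin{equation}\label{par}
\omega=h^{-\delta/(15d)},\qquad\rho=\omega^{-8d},\qquad\ell=h\omega^{9d}.
\end{equation}
Here $\rho$ and $\ell$ will be the scales of localization in $\xi$ and in $x$.
Note that $\varepsilon\le\omega^{-15d}$ and $O(\omega^{-\infty})=O(h^\infty)$. We
write $\equiv$ for equality up to $O(h^\infty)$ in norm. All estimates are uniform
in $x$, $\varepsilon$, $t$ and the point $\xi_0$ chosen below.

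We apply Conditions B and C with $K=2L$, where $L=L(\omega)$ tends to infinity so
slowly that $\omega\ge\omega_0(L,2L)$. Taking the real part and mollifying in
$\xi$, we may assume that $B'$ is real and smooth. Then
\begin{equation}\label{BB}
B-B'=O(h^\infty)\quad\text{in }S^m.
\end{equation}
Here and below a bound on a seminorm is claimed for $h$ less than a threshold
which may depend on this seminorm. This is harmless, since each estimate of the
calculus involves only finitely many seminorms.

Let $\Gamma_k$ be the set of sums of at most $k$ elements of $\Theta'$, including
$0$. Since $\Theta'$ is symmetric, $2\theta\in\Theta'_{2L}$ for
$0\ne\theta\in\Gamma_L$. Applying Condition~C to the vector $2\theta$ and the line
it spans, we find that for every subspace $\fV$ spanned by elements of $\Gamma_L$
\begin{equation}\label{sep}
\dist(\theta,\fV)\ge\tfrac12\omega^{-2}\ge\omega^{-3}
\qquad\forall\theta\in\Gamma_L\setminus\fV.
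\end{equation}
From now on we use only \eqref{BB} and \eqref{sep}.

\subsection{Choice of the direction}\label{s22}

\begin{proposition}\label{dir}
For every $w\in\R^d$ there exist $r\in[\omega^{-6d-1},\omega^{-1}]$ and
$v\in\R^d$ such that $|v-w|\le r/\omega$ and, for each $\theta\in\Gamma_L$,
\begin{equation}\label{gap}
\text{either}\quad v\cdot\theta=0\quad\text{or}\quad|v\cdot\theta|\ge r\omega.
\end{equation}
\end{proposition}

\begin{proof}
Put $r_j=\omega^{6(j-d)-1}$ and let $\pi_\fV$ denote the orthogonal projection.
Consider the subspaces $\fV$, spanned by elements of $\Gamma_L$, for which
$|\pi_\fV w|\le r_{\dim\fV}/\omega$. The zero subspace is one of them. Choose one
of maximal dimension, and set $r=r_{\dim\fV}$, $v=w-\pi_\fV w$.

If $\theta\in\fV$, then $v\cdot\theta=0$. Otherwise let $\fU=\fV+\R\theta$. By
maximality and \eqref{sep},
\[
r\omega^5<|\pi_\fU w|\le|\pi_\fV w|+\frac{|v\cdot\theta|}{\dist(\theta,\fV)}
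\le\frac r\omega+\omega^3|v\cdot\theta|.
\]
Hence $|v\cdot\theta|\ge r\omega$ if $\omega\ge2$.
\end{proof}

\subsection{Gauge transformation}\label{s23}

Fix $\xi_0$ with $|A^0(\xi_0)-\lambda|\le5\epsilon_0$, and let $r,v$ correspond to
$w=\nabla A^0(\xi_0)$. Then $c_0/2\le|v|\le C$. We rescale:
\[
\eta=(\xi-\xi_0)/r,\qquad\hbar=h/r\in[h,h^{1/2}].
\]
Let $\Op(a)$ be the operator with the $h$-Weyl symbol $a(x,(\xi-\xi_0)/r)$.
Conjugation by $e^{ix\cdot\xi_0/h}$ turns it into $a(x,\hbar D)$. So the standard
calculus applies in the variables $(x,\eta)$ with the parameter $\hbar$, and until
the end of Subsection~\ref{s24} the classes $S^k$ refer to these variables.

Define $W_0$ by
\[
A^0(\xi)+\varepsilon B'(x,\xi)=A^0(\xi_0)+r\,v\cdot\eta+r^2W_0(x,\eta).
\]
The numbers $r$, $|v-w|/r$ and $\varepsilon/r^2$ do not exceed $\omega^{-1}$.
Therefore, by Taylor's formula,
\begin{equation}\label{W0}
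W_0=\tfrac12\nabla^2A^0(\xi_0)\eta\cdot\eta+O(\omega^{-1})\qquad\text{for }|\eta|\le2,
\end{equation}
with all derivatives. Take $\psi\in C_0^\infty(\{|\eta|<2\})$ with
$0\le\psi\le1$ and $\psi=1$ for $|\eta|\le1$. With the sign from \eqref{pos}, put
\begin{equation}\label{H}
W=\psi W_0\pm c_0(1-\psi),\qquad H=A^0(\xi_0)+r\Op(v\cdot\eta+rW).
\end{equation}
The symbol $W$ is bounded in $S^0$, so the \emph{model operator} $H$ is
self-adjoint on the domain of $v\cdot D$. For $|\eta|\le1$ the symbols of $A$ and
$H$ differ by $\varepsilon(B-B')=O(h^\infty)$.

\begin{proposition}\label{integral}
For every $K\ge1$ there is a real symbol $G$, bounded in $S^0$, such that
\begin{gather}
\|[H,\Op(G)]\|\le Ch\omega^{-K},\label{comm}\\
c_0\min(|\eta|^2,1)-C\omega^{-1}\le G(x,\eta)\le C(|\eta|^2+\omega^{-1}).\label{lyap}
\end{gather}
\end{proposition}

\begin{proof}
Define the Lie bracket $\{a,b\}$ by $\Op\{a,b\}=i\hbar^{-1}[\Op(a),\Op(b)]$. Let
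$\cS_k$ consist of the real symbols
$\sum_{\theta\in\Gamma_k}a_\theta(\eta)e^{i\theta\cdot x}$ which are bounded in
$S^0$ as $h\to0$. Then $W\in\cS_1$. Frequencies add under composition, so
$\{\cS_j,\cS_k\}\subset\cS_{j+k}$. Put $\tilde v=v/(r\omega)$ and
$\Lambda=\tilde v\cdot\eta$. Then
\[
v\cdot\eta+rW=r\omega(\Lambda+\omega^{-1}W),\qquad
\{\Lambda,a\}=\tilde v\cdot\partial_xa.
\]

\emph{Step 1: the homological equation.} Let $Y\in\cS_k$, $k\le K$; for small $h$
we have $K\le L$. The mean
$\bar Y=\lim_{T\to\infty}T^{-1}\int_0^TY(x+s\tilde v,\eta)\,ds$ belongs to $\cS_k$.
It consists of the terms of $Y$ with $v\cdot\theta=0$.

The function equal to $-i\sigma$ for $|\sigma|\le1$ and to $1/(i\sigma)$ for
$|\sigma|\ge1$ is square integrable together with its derivative. So it has the
form $\int\zeta(s)e^{is\sigma}ds$ with a real $\zeta\in L^1(\R)$. Hence, as in
Bohr's inequality, $P=\int\zeta(s)Y(x+s\tilde v,\eta)\,ds$ belongs to $\cS_k$. By
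\eqref{gap},
\begin{equation}\label{hom}
\{\Lambda,P\}=Y-\bar Y.
\end{equation}

\emph{Step 2: the normal form.} We use Lie series in a formal variable $z$.
Consider a series $\Lambda+\sum_{j\ge1}z^jY_j$ with $Y_j\in\cS_j$, and let $P$
solve \eqref{hom} with $Y=Y_k$. The automorphism $\exp(z^k\{P,\cdot\})$ takes this
series to another of the same form. It leaves $Y_1,\dots,Y_{k-1}$ unchanged and
replaces $Y_k$ by $\bar Y_k$. Starting from $\Lambda+zW$ and doing this for
$k=1,\dots,K$, we obtain an automorphism $\cT$ with
\[
\cT(\Lambda+zW)=\Lambda+zZ+O(z^{K+1}),\qquad Z=\bar W+zZ_1+\dots+z^{K-1}Z_{K-1},
\]
where the coefficients of $Z$ are bounded in $S^0$ and invariant under
translations along $v$.

\emph{Step 3: the observable.} Fix $F\in C_0^\infty(\R)$ such that $F\ge0$ and
$F(v\cdot\eta)=C_0(v\cdot\eta)^2$ for $|\eta|\le2$. The series $Z$ commutes with
$\Lambda$ and with $F(v\cdot\eta)$. Hence $F(v\cdot\eta)\pm Z$ commutes with
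$\Lambda+zZ$, and
\[
\sum_{k\ge0}z^kG_k:=\cT^{-1}\bigl(F(v\cdot\eta)\pm Z\bigr)
\]
commutes with $\Lambda+zW$ modulo $z^{K+1}$. In other words, $\{\Lambda,G_0\}=0$
and $\{\Lambda,G_k\}+\{W,G_{k-1}\}=0$ for $1\le k\le K$. All $G_k$ are real and
bounded in $S^0$. For $G=\sum_{k\le K}\omega^{-k}G_k$ we get
\[
\{\Lambda+\omega^{-1}W,\,G\}=\omega^{-K-1}\{W,G_K\},
\]
which gives \eqref{comm}.

Finally, $G=F(v\cdot\eta)\pm\bar W+O(\omega^{-1})$. By \eqref{W0} and \eqref{H}
this equals
\[
\psi\bigl(C_0(w\cdot\eta)^2\pm\tfrac12\nabla^2A^0(\xi_0)\eta\cdot\eta\bigr)
+(1-\psi)\bigl(F(v\cdot\eta)+c_0\bigr)+O(\omega^{-1}),
\]
and \eqref{lyap} follows from \eqref{pos}.
\end{proof}

\subsection{Propagation}\label{s24}

\subsubsection*{Propagation with respect to $\xi$}

Fix $\phi\in C_0^\infty(\R^d)$ whose integer translates sum to $1$, and put
$Q=\phi((hD-\xi_0)/\rho)$. Since $\rho\le r/\omega$, the symbol of $Q$ is
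supported in $\{|\eta|\le C\omega^{-1}\}$.

\begin{proposition}\label{xi}
For $|t|\le h^{-M}$ we have $e^{itA/h}Q\equiv e^{itH/h}Q$.
\end{proposition}

\begin{proof}
Let $\Psi=\Op(\psi)$ and $R=A\Psi-\Psi H$. By the composition formula the symbol
of $R$ is bounded in $S^0$, and it is $O(h^\infty)$ with all derivatives for
$|\eta|<1$.

Take $\chi\in C_0^\infty((-c_0/3,c_0/3))$ equal to $1$ near $0$, and put
$\Pi=\chi(\Op(G))$. By \eqref{fc} and \eqref{lyap}, the symbol of $\Pi$ is
$O(h^\infty)$ for $|\eta|\ge2/3$ and is $1+O(h^\infty)$ for $\eta$ in a fixed
neighbourhood of $0$. Therefore
\begin{equation}\label{three}
\Pi Q\equiv Q,\qquad(1-\Psi)\Pi\equiv0,\qquad R\Pi\equiv0.
\end{equation}

By \eqref{comm}, conjugation by $e^{itH/h}$ changes $\Op(G)$ by
$O(|t|\omega^{-K})$ in norm. The same is true of $\Pi$, because
$\|\chi(X_1)-\chi(X_2)\|\le C\|X_1-X_2\|$ for bounded self-adjoint $X_1,X_2$
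(write $\chi$ as a Fourier integral). Thus
\[
e^{itH/h}Q=\Pi e^{itH/h}Q+O(h^{-M}\omega^{-K}).
\]
By \eqref{three}, the operators $(1-\Psi)e^{itH/h}Q$ and $Re^{itH/h}Q$ are
$O(h^{-M}\omega^{-K})$. They do not depend on $K$, so they are $O(h^\infty)$. It
remains to multiply Duhamel's formula
\[
e^{itA/h}\Psi-\Psi e^{itH/h}=\frac ih\int_0^te^{i(t-s)A/h}R\,e^{isH/h}\,ds
\]
on the right by $Q$ and to use $\Psi Q=Q$.
\end{proof}

\subsubsection*{Propagation with respect to $x$}

Let $X$ be the operator of multiplication by the indicator of the ball
$\{y\colon|y-x|\le2\ell\}$.

\begin{proposition}\label{x}
For $h^{1-\delta}\le t\le h^{-M}$ we have $Xe^{itH/h}X\equiv0$.
\end{proposition}

\begin{proof}
We use an exponential weight, in the manner of Combes and Thomas \cite{CT}. Up to
a real additive constant, $H=v\cdot hD+r^2E$ with $E=\Op(W\mp c_0)$. The symbol of
$E$ is supported in $\{|\eta|\le2\}$, so its kernel satisfies
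\[
|E(y,y')|\le C_k\hbar^{-d}\langle(y-y')/\hbar\rangle^{-k}\qquad\forall k.
\]
Let $\tilde E$ be obtained by setting this kernel to zero for $|y-y'|>\ell$, and
let $\tilde H$ be the corresponding self-adjoint operator. Since
$\ell/\hbar\ge\omega$, Schur's test gives $\tilde E\equiv E$. Hence
$e^{it\tilde H/h}\equiv e^{itH/h}$ for $|t|\le h^{-M}$.

Put $\Phi(y)=v\cdot(y-x)/\ell$. For $|y-y'|\le\ell$ we have
$|e^{\Phi(y)-\Phi(y')}-1|\le C|y-y'|/\ell$. By Schur's test again,
$\|e^\Phi\tilde Ee^{-\Phi}-\tilde E\|\le C\hbar/\ell$. Consequently
\[
e^\Phi\tilde He^{-\Phi}=\tilde H+\frac h\ell\bigl(i|v|^2+J\bigr),\qquad\|J\|\le Cr.
\]
The groups generated by the two sides agree on compactly supported functions, as
one sees by conjugating the Dyson series in $\tilde E$ term by term. As $\Phi$ is
bounded on the ball, for $t\ge0$ we obtain
\[
\|Xe^{it\tilde H/h}X\|\le C\exp\bigl(-(|v|^2-Cr)\,t/\ell\bigr).
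\]
This is $O(h^\infty)$, since $|v|\ge c_0/2$, $r\le\omega^{-1}$ and
$t/\ell\ge\omega^{6d}$.
\end{proof}

\subsection{End of the proof}\label{s25}

\begin{proof}[Proof of Proposition~\ref{return}]
Changing the sign of $t$ conjugates the inner product, so let $t>0$. Take a fixed
cut-off $q(\xi)$, supported in $\{|A^0-\lambda|\le4\epsilon_0\}$ and equal to $1$
near $\{|A^0-\lambda|\le3\epsilon_0\}$. By \eqref{fc}, the symbol of
$(1-q(hD))g(A)$ is $O(h^\infty)$ in every $S^{-k}$. Hence $u_x\equiv q(hD)u_x$.

Consider the operators $Q$ attached to the points $\xi_0\in\rho\mathbb Z^d$ with
$|A^0(\xi_0)-\lambda|\le5\epsilon_0$. There are $O(\rho^{-d})$ of them, and their
symbols sum to $1$ on $\supp q$. So $u_x\equiv\sum Qu_x$.

By \eqref{ux}, the norm of $u_x$ outside the ball $\{|y-x|\le\ell\}$ is
$O(h^\infty)$. Each $Q$ is a convolution with a function bounded by
$C_k(\rho/h)^d\langle\rho y/h\rangle^{-k}$, and $\rho\ell/h\ge\omega$. Thus
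$u_x\equiv Xu_x$ and $Qu_x\equiv XQu_x$. Propositions~\ref{xi} and~\ref{x} now give
\[
(e^{itA/h}Qu_x,u_x)\equiv(e^{itH/h}Qu_x,u_x)\equiv(Xe^{itH/h}XQu_x,u_x)\equiv0,
\]
and we sum over $\xi_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $N=2M+1$, take $k$ from \eqref{weak}, and put $\delta=\min(\vartheta,1/k)$.
Let $\mu\ge0$ be the spectral measure of $A$ for the vector $u_x$, and let
\[
d\nu=g(\sigma)^2\sum_{n<N}h^n\partial_\sigma\kappa_n(x,\sigma;\varepsilon)\,d\sigma.
\]
Both measures are supported in $\supp g$, and the density of $\nu$ is bounded with
all derivatives. We compare their Fourier transforms
\[
\hat\mu(s)=\int e^{is\sigma}d\mu(\sigma)=(e^{isA}u_x,u_x),\qquad
\hat\nu(s)=\int e^{is\sigma}d\nu(\sigma).
\]
For $|s|\le h^{-\delta}$, formula \eqref{weak} with
$f(\sigma)=g(\sigma)^2e^{is\sigma}$ gives $\hat\mu-\hat\nu=O(h^{N-k\delta})$. For
$h^{-\delta}\le|s|\le h^{-M-1}$ both transforms are $O(h^\infty)$: the first by
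Proposition~\ref{return} with $t=hs$, the second by smoothness. Thus
\begin{equation}\label{ft}
\hat\mu(s)-\hat\nu(s)=O(h^{2M})\qquad\text{for }|s|\le h^{-M-1},
\end{equation}
and this difference is $O(1)$ for all $s$.

Choose smooth $f_\pm$, supported in a fixed interval, with
$f_\pm^{(j)}=O(h^{-Mj})$ for all $j\ge0$, such that
$f_-\le\mathbf 1_{(-\infty,\tau]}\le f_+$ on $\supp g$ and $f_+=f_-$ outside
$[\tau-h^M,\tau+h^M]$. Their Fourier transforms are
$O(\langle h^Ms\rangle^{-j})$ for every $j$. By Fourier inversion and \eqref{ft},
$\int f_\pm\,d(\mu-\nu)=O(h^M)$. Since $\mu\ge0$ and $\nu$ has bounded density,
\begin{equation}\label{munu}
\mu((-\infty,\tau])=\nu((-\infty,\tau])+O(h^M).
\end{equation}

For $|\tau-\lambda|<\epsilon_0$ the function
$(1-g^2)\mathbf 1_{(-\infty,\tau]}$ is smooth and does not depend on $\tau$.
Cutting it off below the spectrum of $A$ and the range of its symbol, we get a
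fixed $f_0\in C_0^\infty(\R)$ with
$\mathbf 1_{(-\infty,\tau]}(A)=f_0(A)+g(A)\mathbf 1_{(-\infty,\tau]}(A)g(A)$. Hence
\[
h^de_{h,\varepsilon}(x,x,\tau)=h^df_0(A)(x,x)+\mu((-\infty,\tau]).
\]
We apply \eqref{weak} to the first term and \eqref{munu} to the second. Since
$\kappa_n$ vanishes below the range of the symbol, the coefficients of $h^n$ add
up to $\kappa_n(x,\tau;\varepsilon)$. This proves \eqref{asym}.
\end{proof}

\section{Generalizations and Discussion}\label{s3}

\subsection{Finite frequency sets}

If $B$ has finitely many frequencies, we can take $B'=B$. Then the finite set
$\Theta'_K$ does not depend on $\omega$, and Condition~C holds trivially. So in
this case Theorem~\ref{main} needs no assumption on the frequencies. In particular
we have

\begin{corollary}
Let $V$ be any real finite sum of exponentials $e^{i\theta\cdot x}$,
$\theta\in\R^d$. Then the spectral function of $-\Delta+V$ has an expansion
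\[
e(x,x,\lambda)\sim\sum_{j\ge0}a_j(x)\lambda^{d/2-j}\qquad\text{as }\lambda\to+\infty,
\]
uniformly in $x\in\R^d$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} at energy $1$ with $A^0=|\xi|^2$, $B=V$,
$h=\lambda^{-1/2}$ and $\varepsilon=h^2$, and expand $\kappa_n$ in powers of
$\varepsilon$. Odd $n$ do not contribute. Indeed, the substitution $h\mapsto-h$
reverses the order of factors in the Weyl product. So the formal symbol of the
resolvent, being a two-sided inverse, is even in $h$, and the same is then true of
the expansion \eqref{fc}.
\end{proof}

In \cite{PS16} this is proved under Condition~A, which in the plane excludes, for
example, $V=\cos x_1+\cos(\sqrt2\,x_1)+\cos(x_1+x_2)$. I do not know of an earlier
proof without this condition for $d\ge2$.

\subsection{Scope of the method}

Convexity is used only in the lower bound \eqref{lyap}, and the arithmetic of the
frequencies only in Proposition~\ref{dir}. The argument controls times up to
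$h^{-M}$ for every fixed $M$, but not all times, so it says nothing about
differentiability of \eqref{asym} in $\tau$. The extensions to matrix operators
and to decaying perturbations in \cite[Section~3]{Iv} are not treated here.

\end{document}
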